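\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bR}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}[1]{[\![#1]\!]}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Sharp error bounds]{Sharp error bounds for Wong--Zakai approximations\\ of stochastic partial differential equations}
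\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the error of Wong--Zakai approximations for linear, possibly degenerate, parabolic stochastic PDEs with first order noise operators. Suppose that the driving processes $W_n$ and their areas are within $\eps_n$ of those of the Wiener process $W$, and that $\int(W-W_n)\otimes dW_n$ has variation of order $\beta_n\ge1$. Then the error in $H^m$ is of order $\eps_n\beta_n$ in probability and $\eps_n(\beta_n+\sqrt{\ln n})$ almost surely, for initial values in $H^{m+1}$. Examples show that both bounds and the space $H^{m+1}$ are optimal. For polygonal approximations and smoothing we obtain the rate $\sqrt{\ln n/n}$ and the exact asymptotic constant.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a $d_1$-dimensional Wiener process, and let $W_n$, $n\ge1$, be continuous adapted processes of finite variation which approximate it. On $[0,T]\times\bR^d$ we compare the solution of
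\begin{equation}\label{un}
du_n=(Lu_n+f)\,dt+(M^ku_n+g^k)\,dW_n^k,\qquad u_n(0)=u_0,
\end{equation}
with the solution of the Stratonovich equation
\begin{equation}\label{u}
du=(Lu+f)\,dt+(M^ku+g^k)\circ dW^k,\qquad u(0)=u_0.
\end{equation}
Here $L$ is a second order elliptic operator, which may degenerate, and the $M^k$ are first order operators. The coefficients are random, and repeated indices other than $n$ are summed.

The closest earlier result is due to Gy\"ongy and Stinga \cite{GS}, who improved the rate found in \cite{GSh}. They assume that $W_n$ and its area processes converge almost surely with every order $\kappa<\gamma$, and that the variation of
\[
B_n^{kl}(t)=\int_0^t(W^k-W^k_n)\,dW_n^l
\]
is $o(\ln n)$. They conclude that $u_n\to u$ in the Sobolev space $H^m$ with every order $\kappa<\gamma$. Their estimates use the $H^{m+3}$-norm of the initial value of $u_n$, and its $H^{m+4}$-norm in the degenerate case. This leaves open whether the loss in the exponent is real, what the role of $B_n$ is, and how smooth the initial value has to be.

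We answer these three questions. There is no loss in probability, and the almost sure loss is a factor $\sqrt{\ln n}$, which in general cannot be avoided. The variation of $B_n$ enters the error linearly: if it grows like $n^\beta$, then the order is $\gamma-\beta$, and for $\beta=\gamma$ convergence may fail. One extra derivative of $u_0$ is sufficient, also for degenerate equations, and it is necessary.

Convergence of $u_n$ to $u$ was studied in \cite{G,BF}, by rough path methods in \cite{CF}, and for semilinear equations in \cite{Y}. Moment rates for semilinear equations are given in \cite{NT}, under conditions which exclude first order noise operators. For ordinary stochastic equations and their flows, rough path estimates give every order below $1/2$ for Gaussian approximations such as the polygonal one \cite{FR,RX}. Exact constants for the uniform error of discretisations of ordinary stochastic equations are found in \cite{MG}.

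Splitting $dW_n$ into $dW$ and $d(W_n-W)$ and integrating by parts is an idea from \cite{M,G}. In \cite{GS} it leads to corrections which are added to $u_n$, and each of them costs derivatives. We apply instead a change of variables close to the identity. The transformed process solves a small perturbation of \eqref{u} with the same structure, and $B_n$ appears in its equation only with a small coefficient. For the almost sure bound we also use the familiar transformation by the stochastic flow \cite{K,BF,CF}. Our examples insert loops into the driving path, a device known from \cite{S,FO}.

We end with notation. The filtration $(\cF_t)$ satisfies the usual conditions, and $W$ is a Wiener martingale with respect to it. The norm and inner product of $H^l=W^l_2(\bR^d)$ are $|\cdot|_l$ and $(\cdot,\cdot)_l$. The latter also denotes the duality between $H^{l+1}$ and $H^{l-1}$. Put $\partial_i=D_i=\partial/\partial x^i$ for $1\le i\le d$, and let $\partial_0$ be the identity. The indices $\mu,\nu$ run over $0,\dots,d$. We write $|p|_{(j)}$ for the sum of the $L_\infty$-norms of the components of $p$ and of their derivatives up to order $j$. For a first order operator $P=p^\mu\partial_\mu$ we set $|P|_{(j)}=|p|_{(j)}$, and $[P,Q]=PQ-QP$. Norms of indexed families are summed over the indices. By $\|B\|(t)$ we mean the sum of the variations on $[0,t]$ of the components of $B$. The relation $a_n=O(b_n)$ means that $\sup_{n\ge2}|a_n|/b_n<\infty$ almost surely, and $a_n=O_P(b_n)$ means that $(a_n/b_n)$ is tight.

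\section{Formulation of the results}

Fix an integer $m\ge0$ and a constant $K$. Unless indicated otherwise, constants $C$ depend only on $K,T,m,d,d_1,d_2$ and on the exponent $p$ where it occurs.

\begin{assumption}\label{A1}
We have $L=N^rN^r+N^0$, where $N^r=\sigma^{ir}D_i$ for $r=1,\dots,d_2$, and $N^0$ and $M^k=b^{k\mu}\partial_\mu$ are first order operators. The coefficients are predictable in $(\omega,t)$ and Borel in $x$, those of $M^k$ do not depend on $t$, and
\[
|N^r|_{(m+3)}+|N^0|_{(m+2)}+|M^k|_{(m+4)}\le K .
\]
\end{assumption}

\begin{assumption}\label{A2}
The functions $u_0$ and $g^k$ are $\cF_0$-measurable and independent of $t$, $f$ is predictable, and almost surely
\[
\cK:=|u_0|_{m+1}+\Big(\int_0^T|f|^2_{m+1}\,dt\Big)^{1/2}+|g|_{m+4}<\infty .
\]
\end{assumption}

Let $\lambda\ge0$ be a constant such that $\sigma^{ir}\sigma^{jr}z^iz^j\ge\lambda|z|^2$ for all $z\in\bR^d$. The value $\lambda=0$ is allowed. Errors are measured in the norm
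\[
\err{v}=\sup_{t\le T}|v(t)|_m+\Big(\lambda\int_0^T|v|^2_{m+1}\,dt\Big)^{1/2}.
\]
Let $A^{kl}(t)=\frac12\int_0^t(W^k\,dW^l-W^l\,dW^k)$, define $A_n$ likewise from $W_n$, and put
\[
\Delta_n=\sup_{t\le T}\big(|W(t)-W_n(t)|+|A(t)-A_n(t)|\big).
\]
Our main result is the following.

\begin{thm}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $\eps_n>0$ and $\beta_n\ge1$ be numbers with $\eps_n\beta_n\to0$.

(i) If $\Delta_n=O_P(\eps_n)$ and $\|B_n\|(T)=O_P(\beta_n)$, then
\[
\err{u_n-u}=O_P(\eps_n\beta_n).
\]

(ii) If $\Delta_n=O(\eps_n)$, $\|B_n\|(T)=O(\beta_n)$, $\eps_n\sqrt{\ln n}\to0$ and $|M^k|_{(m+5)}\le K$, then
\[
\err{u_n-u}=O\big(\eps_n(\beta_n+\sqrt{\ln n})\big).
\]
\end{thm}

Part (i) comes from an estimate for a single continuous adapted process $V$ of finite variation. Let $u_V$ solve \eqref{un} with $V$ in place of $W_n$. Put
\[
X=W-V,\qquad B^{kl}(t)=\int_0^tX^k\,dV^l,\qquad \Sigma^{kl}(t)=B^{kl}(t)-\tfrac t2\,1_{k=l}.
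\]
Choose any predictable $Z=(Z^{klj})$, square integrable in time, and define
\begin{gather*}
S^{kl}(t)=\Sigma^{kl}(t)-\int_0^tZ^{klj}\,dW^j,\qquad \delta=|X|+|S|+|Z|,\\
\rho(t)=\int_0^t(|X|+|S|)\,d\|B\|,\qquad \cD=\sup_{t\le T}\delta(t)+\rho(T).
\end{gather*}

\begin{thm}\label{mom}
Let Assumptions \ref{A1} and \ref{A2} hold. There is $\delta_0\in(0,1]$, depending only on $K,m,d,d_1,d_2$, such that for all $V$, $Z$, $p\ge2$, $\theta\in(0,\delta_0]$ and $K_0>0$
\[
E\big(\err{u_V-u}^p\,1_{\{\cD\le\theta,\ \cK\le K_0\}}\big)\le C(K_0\theta)^p .
\]
\end{thm}

Since the constants are uniform, the equation may depend on $n$.

\begin{cor}\label{cor}
Let $L_n,M^k_n$ satisfy Assumption \ref{A1} with the same $K$, $d_2$ and $\lambda$. Let $u_{n0},f_n,g_n$ satisfy Assumption \ref{A2} with $\cK_n=O(n^\eps)$ for every $\eps>0$. Denote by $u_n$ and $\bar u_n$ the corresponding solutions of \eqref{un} and \eqref{u}. If $\Delta_n=O(n^{-\kappa})$ for all $\kappa<\gamma$, and $\|B_n\|(T)=O(n^\beta)$ with $0\le\beta<\gamma$, then $\err{u_n-\bar u_n}=O(n^{-\kappa})$ for all $\kappa<\gamma-\beta$.
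\end{cor}

The hypotheses of \cite[Theorems 2.2 and 2.4]{GS} imply those of the corollary for every $\beta\in(0,\gamma)$. For $\lambda>0$ one takes for $\sigma$ the square root of the leading matrix. When the coefficients and data converge, the remaining difference $\bar u_n-u$ does not involve $W_n$ and is estimated by \cite[Theorems 5.1 and 5.2]{GS}.

Next we treat the two examples of \cite{GS}. Put $W(t)=0$ for $t<0$, and $t_j=jh$. For the \emph{polygonal approximation} let $h=T/n$, $c=1$ and
\[
W_n(t)=W(t_{j-1})+h^{-1}(t-t_j)\big(W(t_j)-W(t_{j-1})\big),\qquad t\in[t_j,t_{j+1}).
\]
For \emph{smoothing} let $h=1/n$, $c=1/3$ and $W_n(t)=h^{-1}\int_{t-h}^tW(s)\,ds$.

\begin{thm}\label{std}
Let Assumptions \ref{A1} and \ref{A2} hold. In both examples the following is true.

(i) In probability,
\[
\frac{\sup_{t\le T}|u_n(t)-u(t)|_m}{\sqrt{2ch\ln n}}\longrightarrow
\sup_{t\le T}\ \max_{e\in\bR^{d_1},\,|e|=1}\big|e^k(M^ku(t)+g^k)\big|_m .
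\]

(ii) If $\cK\le K_0$ a.s., then $(E\err{u_n-u}^p)^{1/p}\le CK_0\sqrt{\ln n/n}$ for $p\ge2$, $n\ge2$.

(iii) If $|M^k|_{(m+5)}\le K$, then $\err{u_n-u}=O(\sqrt{\ln n/n})$.
\end{thm}

Thus the rate $\sqrt{\ln n/n}$ is exact unless the noise term in \eqref{u} vanishes identically. The general bounds are also sharp.

\begin{thm}\label{sharp}
Let $d=T=1$, $L=0$, $f=g=0$ and $\gamma>0$. In (i)--(iii) let $d_1=2$, $M^1=D_1$, $M^2=\cos x$, and let $u_0\in C_0^\infty$ equal $1$ on $[0,2\pi]$. Put $\mathcal E_n=\sup_{t\le1}|u_n(t)-u(t)|_0$. There are continuous processes $W_n$ of finite variation, with $\Delta_n=O(n^{-\gamma})$, of each of the following kinds:

(i) for a given $\beta\in[0,\gamma]$: adapted, with $\|B_n\|(1)=O(n^\beta)$ and $\liminf n^{\gamma-\beta}\mathcal E_n>0$ a.s.;

(ii) adapted, with $\|B_n\|(1)=O(1)$ and $\limsup n^{\gamma}(\ln n)^{-1/2}\mathcal E_n>0$ a.s.;

(iii) not adapted, with $\|B_n\|(1)=O(1)$ and $\liminf n^{\gamma/2}\mathcal E_n>0$ a.s.

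\noindent Moreover:

(iv) if $d_1=1$, $M^1=D_1$, $u_0\in H^m\setminus H^{m+1}$, $W_n(0)=0$ and $\Delta_n\to0$ a.s., then $\Delta_n^{-1}\sup_{t\le1}|u_n-u|_m\to\infty$ a.s.
\end{thm}

By (iii), no pathwise estimate in terms of $\Delta_n$ and $\|B_n\|$ can give Theorem \ref{main}.

Finally we let $M^k$ and $g^k$ depend on time. For a pair $\bp=(p,\hat p)$, consisting of an $\bR^{d+1}$-valued and a real function on $\bR^d$, put $|\bp|_{(j)}=|p|_{(j)}+|\hat p|_j$. The noise term of \eqref{u} is described by $\bb^k=(b^k,g^k)$. The equation for $u_V$ may now have its own pairs $\bb_V^k$.

\begin{assumption}\label{A3}
The operator $L$ is as in Assumption \ref{A1}, $u_0$ is $\cF_0$-measurable, $f$ is predictable, and $|u_0|_{m+1}+\int_0^T|f|_{m+1}^2\,dt\le K$. In the sense of distributions in $x$,
\begin{gather*}
d\bb_V^k=\bb_V^{k(0)}dt+\bb_V^{k(l)}dV^l,\qquad d\bb^k=\bb^{k(0)}dt+\bb^{k(l)}dW^l,\\
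d\bb^{k(l)}=\bb^{k(l0)}dt+\bb^{k(lj)}dW^j\qquad(1\le l\le d_1),
\end{gather*}
where all pairs are predictable and bounded by $K$ in the norm $|\cdot|_{(m+4)}$.
\end{assumption}

The It\^o form of \eqref{u} then has the additional drift $\frac12(M^{k(k)}u+g^{k(k)})$, where $M^{k(l)}$ and $g^{k(l)}$ are given by $\bb^{k(l)}$. Put
\[
\vartheta_V=|\bb^k_V-\bb^k|_{(m+3)}+|\bb_V^{k(l)}-\bb^{k(l)}|_{(m+2)}\qquad(1\le k,l\le d_1).
\]

\begin{thm}\label{time}
Let Assumption \ref{A3} hold, and add $\vartheta_V$ to $\delta$ and to the integrand of $\rho$. Then $E(\err{u_V-u}^p1_{\{\cD\le\theta\}})\le C\theta^p$ for $p\ge 2$ and $\theta\in(0,\delta_0]$. If the assumption holds for all $V=W_n$ with the same $K$, then Theorem \ref{main}(i) and the rate in Corollary \ref{cor} hold for $u_n-u$, with $\Delta_n+\sup_t\vartheta_{W_n}$ in place of $\Delta_n$.
\end{thm}

We do not claim that the smoothness required of the coefficients and of $g$ is minimal. Theorem \ref{time} asks for more of it than the corresponding theorems in \cite{GS}. We have not proved Theorem \ref{main}(ii) for time dependent $M^k$.

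\section{Auxiliaries}

\subsection{Solvability}
Under Assumptions \ref{A1} and \ref{A2} the It\^o form of \eqref{u} is
\[
du=\big(Lu+\tfrac12M^kM^ku+f+\tfrac12M^kg^k\big)dt+(M^ku+g^k)\,dW^k .
\]
We use the following known facts; see \cite{KR}, and \cite[Section 3.1]{GS} for equations with terms of finite variation. Let $j\in\{m+1,m+2\}$, and suppose that $u_0\in H^j$ and $f\in L_2(0,T;H^j)$. Then \eqref{un} and \eqref{u} have unique generalised solutions, which are weakly continuous in $H^j$ and strongly continuous in $H^{j-1}$. In the norm $\sup_t|\cdot|_j$ they depend continuously, in probability, on $(u_0,f)\in H^j\times L_2(0,T;H^j)$. The same holds under Assumption \ref{A3}. By mollifying $u_0$ and $f$ we see that $u$ is always strongly continuous in $H^{m+1}$.

We also use the exponential inequality for continuous local martingales starting from $0$:
\begin{equation}\label{exp}
P\big(\sup|\fm|>s\sqrt{2b},\ \langle\fm\rangle\le b\big)\le2e^{-s^2}.
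\end{equation}

\subsection{First order operators}
Estimates like the following are standard; compare \cite[Lemma 3.4]{GS}.

\begin{lem}\label{comm}
Let $l\ge0$, $l'=\max(l,1)$ and $\Theta_P(u,v)=(Pu,v)_l+(u,Pv)_l$. For $u,v\in H^{l+1}$, with $C=C(l,d)$,
\begin{align}
|\Theta_P(u,v)|&\le C|P|_{(l')}|u|_l|v|_l,\label{c1}\\
|(Pv,u)_l|&\le C|P|_{(l')}|v|_l|u|_{l+1},\label{c2}\\
\big|(v,PPv)_l+|Pv|_l^2\big|&\le C|P|^2_{(l'+1)}|v|^2_l.\label{c3}
\end{align}
\end{lem}

\begin{proof}
Commute $P$ with the derivatives in $(\cdot,\cdot)_l$ and integrate by parts. This writes $\Theta_P$ as a finite sum of forms $\pi(u,v)=(aD^\alpha u,D^{\alpha'}v)_0$, where $|\alpha|,|\alpha'|\le l$ and $a$ is a linear combination of derivatives of $p$ of order at most $l'$. Hence \eqref{c1} and \eqref{c2} hold, and $\Theta_P$ extends to $H^l\times H^l$. The same operation gives $|\pi(Pv,v)+\pi(v,Pv)|\le C|a|_{(1)}|P|_{(l')}|v|_l^2$. Since $\Theta_P$ is symmetric, this bounds $\Theta_P(v,Pv)$, which is the expression in \eqref{c3}.
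\end{proof}

\subsection{Changes of variables}
For $\xi=(\xi^0,\xi'):\bR^d\to\bR\times\bR^d$ put
\[
\cT_\xi v(x)=e^{\xi^0(x)}v(x+\xi'(x)),\qquad p_\xi(x)=p(x+\xi'(x)).
\]
Suppose that $x\mapsto x+\xi'(x)$ is a diffeomorphism and that $|\xi|_{(m+3)}+\sup|(I+D\xi')^{-1}|\le C_0$. The constants in this paragraph depend on $C_0$. By the chain rule, $\cT_\xi$ and $\cT_\xi^{-1}$ are bounded on $H^j$ for $j\le m+3$, and
\[
\partial_\mu\cT_\xi v=(1_{\mu=\nu}+D_\mu\xi^\nu)\cT_\xi\partial_\nu v,\qquad\text{where }D_0\xi:=0 .
\]
Let $(J_\mu^\nu)$ be the inverse of this matrix. Put $\Lambda(p)=p^\mu J^\nu_\mu\partial_\nu$, and let $\Lambda'(p)$ be $\Lambda(p)$ without its zero order term. Then
\begin{gather}
p^\mu\cT_\xi\partial_\mu v=\Lambda(p)\cT_\xi v,\qquad \cT_\xi P\cT_\xi^{-1}=\Lambda(p_\xi),\label{l1}\\
p^\mu p^\nu\cT_\xi\partial_\mu\partial_\nu v=\big\{\Lambda(p)\Lambda(p)-\Lambda(\Lambda'(p)p)\big\}\cT_\xi v.\label{l2}
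\end{gather}
The last identity follows by applying $\Lambda(p)$ to the first one. In particular, $\cT_\xi P\cT_\xi^{-1}$ is a first order operator, and $|\cT_\xi P\cT_\xi^{-1}|_{(j)}\le C|P|_{(j)}$ for $j\le m+2$.

For a pair $\bp=(p,\hat p)$ define
\[
\bp_\xi=(p_\xi,\cT_\xi\hat p),\qquad \nabla_i\bp=(D_ip,D_i\hat p),\qquad\nabla_0\bp=(0,\hat p).
\]
The derivative of $\bp_\xi(x)$ with respect to the number $\xi^\mu(x)$ is $(\nabla_\mu\bp)_\xi(x)$. Therefore
\begin{equation}\label{tay}
\bp_\xi-\bp_\eta=(\xi^\mu-\eta^\mu)\int_0^1(\nabla_\mu\bp)_{\eta+s(\xi-\eta)}\,ds .
\end{equation}
If $|\xi|_{(m+3)}\le1/2$, then the hypothesis above holds for $s\xi$, $0\le s\le1$, with a fixed $C_0$. We obtain
\begin{equation}\label{small}
\begin{aligned}
&|\bp_\xi|_{(j)}\le C|\bp|_{(j)},\qquad |\bp_\xi-\bp|_{(j)}\le C|\xi|_{(m+3)}|\bp|_{(j+1)}&&(j\le m+3),\\
&|\Lambda(p)-p^\mu\partial_\mu|_{(j)}\le C|\xi|_{(m+3)}|p|_{(j)}&&(j\le m+2).
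\end{aligned}
\end{equation}

\subsection{Comparison of two equations}
Let $\tau\le T$ be a stopping time. In this subsection $\delta$ and $F$ are arbitrary non-negative predictable processes, and $\rho$ is any continuous increasing adapted process with $\rho(0)=0$. Let $u$ and $w$ be adapted, weakly continuous in $H^{m+2}$, and satisfy on $[0,\tau]$
\begin{align}
du&=(N^rN^ru+\tfrac12M^kM^ku+Pu+\varphi)\,dt+(M^ku+g^k)\,dW^k,\label{e1}\\
dw&=(\tilde N^r\tilde N^rw+\tfrac12\tilde M^k\tilde M^kw+\tilde Pw+\tilde\varphi)\,dt\notag\\
&\qquad+(\tilde M^kw+\tilde g^k)\,dW^k+(Qw+\psi)\,d\rho .\label{e2}
\end{align}
All operators are of first order, and all coefficients and free terms are predictable. We assume, for numbers $K_1$ and $\eps,\theta\in(0,1]$, that on $[0,\tau)$
\begin{equation}\label{C1}
\begin{gathered}
|N|_{(m+2)}+|M|_{(m+2)}+|P|_{(m+1)}+|Q|_{(m+1)}+|g|_{m+2}+|\psi|_{m+1}\le K_1,\\
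|\tilde N-N|_{(m+2)}+|\tilde M-M|_{(m+2)}+|\tilde P-P|_{(m+1)}+|\tilde g-g|_{m+2}\le K_1\delta,\\
\delta\le1,\qquad|\varphi|_{m+1}+|\tilde\varphi|_{m+1}\le F,\qquad|\tilde\varphi-\varphi|_m\le\delta F,
\end{gathered}
\end{equation}
and that
\begin{equation}\label{C2}
\begin{gathered}
|u(0)|_{m+1}+|w(0)|_{m+1}+\int_0^\tau F^2dt\le K_1,\qquad\int_0^\tau\delta^2dt\le K_1\eps^2,\\
\rho(\tau)\le\theta,\qquad|w(0)-u(0)|_m\le K_1\theta .
\end{gathered}
\end{equation}
Constants may now depend on $K_1$. Put $v=w-u$ and
\[
Y=\sup_{t\le\tau}|v|_m+\Big(\int_0^\tau|\tilde Nv|^2_m\,dt\Big)^{1/2}.
\]

\begin{lem}\label{cmp}
(i) For $p\ge2$ we have $EY^p\le C(\eps+\theta)^p$ and
\[
E\sup_{t\le\tau}|u|^p_{m+1}+E\Big(\int_0^\tau|Nu|^2_{m+1}dt\Big)^{p/2}\le C .
\]
(ii) If $M^k=0$ and $g^k=0$, then $P(Y>C(\theta+s\eps))\le6e^{-s^2}$ for $1\le s\le1/\eps$.
\end{lem}

\begin{proof}
Put $z=1+|w|^2_{m+1}$. It\^o's formula for the square of the norm \cite{GK} and Lemma \ref{comm} with $l=m+1$ give
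\begin{equation}\label{ap}
dz+|\tilde Nw|_{m+1}^2dt\le Cz\big((1+F)\,dt+d\rho\big)+z\,d\fm_1 ,
\end{equation}
where $d\langle\fm_1\rangle\le C(|\tilde M|_{(m+1)}+|\tilde g|_{m+1})^2dt$. Since $d\ln z\le dz/z$, we get $z\le Ce^{\fm_1}$. The same holds for $u$, with $N,M,g$ in place of $\tilde N,\tilde M,\tilde g$. Put
\[
R=1+|u|_{m+1}+|w|_{m+1},\qquad R_*=\sup_{t\le\tau}R(t).
\]
The martingales have bounded brackets, so $ER_*^p\le C$. Then \eqref{ap} for $u$ and the Burkholder--Davis--Gundy (BDG) inequality give the second assertion of (i).

We turn to $v$. Let $U$ be one of the operators $N^r,M^k$, and put $\bar U=\tilde U-U$. Then
\[
\tilde U\tilde U-UU=2\tilde U\bar U+[\bar U,\tilde U]-\bar U\bar U,
\]
and $[\bar U,\tilde U]$ is a first order operator with $|[\bar U,\tilde U]|_{(m+1)}\le C\delta$. Moreover, $|(v,\bar U\bar Uu)_m|\le C\delta^2|v|_{m+1}|u|_{m+1}$. Applying \eqref{c1} to $\Theta_{\tilde U}(v,\bar Uu)$, we obtain
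\begin{equation}\label{key}
\big|(v,(\tilde U\tilde U-UU)u)_m+2(\tilde Uv,\bar Uu)_m\big|\le C(|v|_m^2+\delta^2R^2).
\end{equation}
In It\^o's formula for $|v|^2_m$ the operator $N^r$ contributes, by \eqref{c3} and \eqref{key},
\[
2(v,\tilde N^r\tilde N^rv)_m+2(v,(\tilde N^r\tilde N^r-N^rN^r)u)_m\le-|\tilde N^rv|_m^2+C(|v|_m^2+\delta^2R^2).
\]
With $\bar g=\tilde g-g$, the operator $M^k$ contributes
\[
(v,\tilde M^k\tilde M^kv)_m+(v,(\tilde M^k\tilde M^k-M^kM^k)u)_m+|\tilde M^kv+\bar M^ku+\bar g^k|_m^2 .
\]
When the square is expanded, the term $2(\tilde M^kv,\bar M^ku)_m$ cancels against the one in \eqref{key}. By \eqref{c2} and \eqref{c3} the remainder is at most $C(|v|^2_m+\delta^2R^2)$. The other terms are bounded by \eqref{c1} and the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{dv}
d|v|_m^2+|\tilde Nv|_m^2dt\le C(|v|_m^2+\delta^2R^2+|v|_m\delta F)\,dt+C|v|_mR\,d\rho+d\fm_2,
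\end{equation}
where $d\fm_2=2(v,M^kv+\bar M^kw+\bar g^k)_m\,dW^k$. By \eqref{c1},
\[
d\langle\fm_2\rangle\le C|v|_m^2\big(|M|^2_{(m+1)}|v|_m^2+\delta^2R^2\big)\,dt .
\]
Put $y=(|v|^2_m+\eps^2)^{1/2}$ and $d\fm_3=d\fm_2/(2y)$. The square root is concave and $y\ge\eps$, so \eqref{dv} and \eqref{C2} give
\begin{equation}\label{y}
\begin{gathered}
y(t)\le C\int_0^ty\,ds+C(\eps+\theta)R_*^2+\fm_3(t),\\
d\langle\fm_3\rangle\le C(|M|_{(m+1)}^2y^2+\delta^2R^2)\,dt .
\end{gathered}
\end{equation}
As $y\le R$, all moments are finite. The BDG inequality and Gronwall's lemma yield $E\sup y^p\le C(\eps+\theta)^p$. Integrating \eqref{dv} and using BDG again proves (i).

In case (ii), $|u|_{m+1}\le C$ and $\langle\fm_1\rangle\le C\eps^2$. We apply \eqref{exp} three times, discarding each time an event of probability at most $2e^{-s^2}$. First, $\sup|\fm_1|\le Cs\eps\le C$, whence $R_*\le C$. Next, $\langle\fm_3\rangle\le C\eps^2$, so $\sup|\fm_3|\le Cs\eps$, and \eqref{y} gives $\sup y\le C(\theta+s\eps)$. Finally, $\langle\fm_2\rangle\le C\eps^2(\theta+s\eps)^2$, so $\sup|\fm_2|\le C(\theta+s\eps)^2$. Now \eqref{dv} gives (ii).
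\end{proof}

\begin{lem}\label{flow}
Suppose in addition that $M^k$ and $g^k$ do not depend on $t$, and that $|M|_{(m+5)}+|g|_{m+4}\le K_1$. There are increasing events $\Omega_j$, determined by $W,M,g$, with $P(\Omega_j)\to1$, and constants $C_j$, such that
\[
P\big(\{Y>C_j(\theta+s\eps)\}\cap\Omega_j\big)\le6e^{-s^2},\qquad1\le s\le1/\eps .
\]
\end{lem}

\begin{proof}
Let $\zeta=(\zeta^0,\zeta')$ solve $d\zeta=-b^k(x+\zeta')\circ dW^k$, $\zeta(0)=0$. This is the displacement of the flow on $\bR^{d+1}$ generated by the fields $-b^k$.

We use the following result \cite[Theorem 10.14, Proposition 11.11, Theorem 17.3]{FV}. For vector fields in $W^{q+2}_\infty$, $q\ge1$, the Stratonovich flow consists of $C^q$-diffeomorphisms. Its displacement, and the derivatives of orders $1,\dots,q$ of the flow and of its inverse, are bounded uniformly in space and on $[0,t]$. The bound depends only on $q$, the norms of the fields, and the $\frac52$-variation norm on $[0,t]$ of the Brownian rough path. We take $q=m+3$.

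It follows that $\cG(t)=\int_0^t\cT_\zeta g^k\,dW^k$ is a continuous $H^{m+3}$-valued process. Let $\tau_j$ be the first time at which the rough path norm or $|\cG|_{m+3}$ reaches $j$, and put $\Omega_j=\{\tau_j\ge T\}$. On $[0,\tau_j]$ the function $\zeta$ satisfies the hypothesis preceding \eqref{l1}, with $C_0$ depending on $j$.

If $dw=\mathsf f\,dt+\mathsf g^kdW^k+\mathsf h\,d\rho$, then the It\^o--Wentzell formula \cite{K} gives
\[
d\cT_\zeta w=\cT_\zeta(\mathsf f+\tfrac12M^kM^kw-M^k\mathsf g^k)\,dt+\cT_\zeta(\mathsf g^k-M^kw)\,dW^k+\cT_\zeta\mathsf h\,d\rho .
\]
(Apply it to mollifications of $w$ and pass to the limit, using that $w$ is bounded in $H^2$.) Write $U^\zeta=\cT_\zeta U\cT_\zeta^{-1}$, and note that
\[
\tfrac12\tilde M^k\tilde M^k+\tfrac12M^kM^k-M^k\tilde M^k=\tfrac12\bar M^k\bar M^k+\tfrac12[\bar M^k,M^k].
\]
Hence $\cT_\zeta w-\cG$ solves an equation of the form \eqref{e2}. Its operators, in place of $\tilde N^r,\tilde M^k,\tilde P,Q$, are
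\[
(\tilde N^r)^\zeta,\qquad(\bar M^k)^\zeta,\qquad\big(\tilde P+\tfrac12[\bar M^k,M^k]\big)^\zeta,\qquad Q^\zeta .
\]
If $\mathcal L$ is its second order drift operator, then its free terms are
\[
\cT_\zeta(\tilde\varphi-M^k\tilde g^k)+\mathcal L\cG,\qquad\cT_\zeta\bar g^k+(\bar M^k)^\zeta\cG,\qquad\cT_\zeta\psi+Q^\zeta\cG .
\]
The same formulas show that $\cT_\zeta u-\cG$ solves an equation \eqref{e1} without a stochastic integral. Conditions \eqref{C1} and \eqref{C2} hold for this pair up to time $\tau\wedge\tau_j$, with $K_1$ depending on $j$ and with $C_j(1+F)$ in place of $F$. The difference of the two solutions is $\cT_\zeta v$, and $(\tilde N^r)^\zeta\cT_\zeta v=\cT_\zeta\tilde N^rv$. Lemma \ref{cmp}(ii) completes the proof.
\end{proof}

\section{The transformed approximations}\label{trans}

Let Assumptions \ref{A1} and \ref{A2} hold with $\cK\le1$. Define the pairs
\[
\bc^{kl}=b^{k\mu}\nabla_\mu\bb^l=(b^{ki}D_ib^l,\,M^kg^l),\qquad
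\bet=(\eta,\hat\eta)=-S^{kl}\bc^{kl},
\]
\[
\bxi=(\xi,\chi)=\bet+X^k\bb^k_\eta ,
\]
and put
\[
w=\cT_\xi u_V+\chi .
\]
By \eqref{small} we can fix $\delta_0\in(0,1]$ such that $|X|+|S|\le\delta_0$ implies $|\eta|_{(m+3)},|\xi|_{(m+3)}\le1/2$ and
\begin{equation}\label{xi}
|\bxi|_{(m+3)}\le C(|X|+|S|),\qquad|\bet|_{(m+3)}+|\bxi-X^k\bb^k|_{(m+3)}\le C|S| .
\end{equation}

\begin{lem}\label{eqw}
Suppose that $u_0\in H^{m+2}$, $f\in L_2(0,T;H^{m+2})$ and $|X(0)|\le\delta_0$. Let $\tau\le T$ be a stopping time with $\delta\le\delta_0$ on $[0,\tau)$. Then $u$ solves \eqref{e1} with $P=N^0$ and $\varphi=f+\frac12M^kg^k$, and $w$ solves an equation \eqref{e2} with $\tilde N^r=\cT_\xi N^r\cT_\xi^{-1}$. Conditions \eqref{C1} hold with $K_1=C$ and $F=C(1+|f|_{m+1})$.
\end{lem}

\begin{proof}
We apply It\^o's formula at fixed $x$. To justify this, one mollifies $u_V$ and $g$, which are bounded in $H^2$, and passes to the limit in $H^0$.

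With $\bz^j=(z^j,\hat z^j)=Z^{klj}\bc^{kl}$ we have $d\bet=-\bc^{kl}d\Sigma^{kl}+\bz^jdW^j$, and
\begin{align*}
d(X^k\bb^k_\eta)={}&\bb^k_\eta\,dX^k+X^k(\nabla_\mu\bb^k)_\eta\,d\eta^\mu\\
&+\big\{(\nabla_\mu\bb^k)_\eta z^{k\mu}+\tfrac12X^k(\nabla_\mu\nabla_\nu\bb^k)_\eta z^{j\mu}z^{j\nu}\big\}\,dt .
\end{align*}
Since $\xi-\eta=X^kb^k_\eta$, formula \eqref{tay} gives $\bb^l_\xi-\bb^l_\eta=X^k\be^{kl}$, where
\[
\be^{kl}=b_\eta^{k\mu}\int_0^1(\nabla_\mu\bb^l)_{\eta+s(\xi-\eta)}\,ds .
\]
Hence $\bb^l_\xi\,dV^l+\bb^k_\eta\,dX^k=\bb^k_\eta\,dW^k+\be^{kl}dB^{kl}$. Thus $dV$ occurs only through $dB$, and
\begin{equation}\label{Y}
\bb^l_\xi\,dV^l+d\bxi=\ba\,dt+\by^j\,dW^j+\bq^{kl}\,d\Sigma^{kl},
\end{equation}
where
\begin{align*}
\ba&=\tfrac12\be^{kk}+(\nabla_\mu\bb^k)_\eta z^{k\mu}+\tfrac12X^k(\nabla_\mu\nabla_\nu\bb^k)_\eta z^{j\mu}z^{j\nu},\\
\by^j&=\bb^j_\eta+\bz^j+X^k(\nabla_\mu\bb^k)_\eta z^{j\mu},\\
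\bq^{kl}&=\be^{kl}-\bc^{kl}-X^j(\nabla_\mu\bb^j)_\eta c^{kl\mu}.
\end{align*}
By \eqref{small} and \eqref{xi},
\begin{equation}\label{bds}
|\ba-\tfrac12\bc^{kk}|_{(m+2)}+|\by^j-\bb^j|_{(m+3)}\le C\delta,\qquad|\bq^{kl}|_{(m+2)}\le C(|X|+|S|).
\end{equation}

The process $u_V$ has finite variation in $H^m$. Therefore
\begin{align*}
dw={}&\cT_\xi(Lu_V+f)\,dt+(b^{l\mu}_\xi dV^l+d\xi^\mu)\,\cT_\xi\partial_\mu u_V\\
&+\cT_\xi g^l\,dV^l+d\chi+\tfrac12y^{j\mu}y^{j\nu}\cT_\xi\partial_\mu\partial_\nu u_V\,dt .
\end{align*}
We insert \eqref{Y} and use \eqref{l1}, \eqref{l2} and $\cT_\xi u_V=w-\chi$. This gives \eqref{e2} with
\begin{gather*}
\tilde M^j=\Lambda(y^j),\qquad\tilde g^j=\hat y^j-\tilde M^j\chi,\\
\tilde P=\cT_\xi N^0\cT_\xi^{-1}+\Lambda\big(a-\tfrac12\Lambda'(y^j)y^j-\tfrac12q^{kk}\big),\\
\tilde\varphi=\cT_\xi f+\hat a-\tfrac12\hat q^{kk}-(\tilde N^r\tilde N^r+\tfrac12\tilde M^j\tilde M^j+\tilde P)\chi,\\
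(Qw+\psi)\,d\rho=\big(\Lambda(q^{kl})(w-\chi)+\hat q^{kl}\big)\,dB^{kl}.
\end{gather*}
In the last line $Q$ and $\psi$ are defined through the densities of $B^{kl}$ with respect to $\|B\|$. They are bounded as required, by the second estimate in \eqref{bds} and the definition of $\rho$.

By \eqref{small} and \eqref{bds}, $|\Lambda'(y^j)y^j-c^{jj}|_{(m+2)}\le C\delta$. Hence the argument of $\Lambda$ in $\tilde P$ is at most $C\delta$ in $|\cdot|_{(m+2)}$. Moreover,
\begin{gather*}
|\hat a-\tfrac12M^kg^k|_{m+2}+|\chi|_{m+3}\le C\delta,\\
|\cT_\xi f|_{m+1}\le C|f|_{m+1},\qquad|\cT_\xi f-f|_m\le C\delta|f|_{m+1}.
\end{gather*}
Together with \eqref{l1} and \eqref{small}, these estimates give \eqref{C1}.
\end{proof}

Put $\bar v=\cT_\xi^{-1}(w-u)$ and
\[
R_u=1+\sup_{t\le T}|u|_{m+1}+\Big(\lambda\int_0^T|u|^2_{m+2}\,dt\Big)^{1/2}.
\]
For $\eps,\theta\in(0,\delta_0]$ consider the event
\[
\Omega'=\Big\{\sup_{t\le T}\delta\le\delta_0,\quad\int_0^T\delta^2dt\le T\eps^2,\quad|X(0)|+\rho(T)\le\theta\Big\}.
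\]
On $\Omega'$ the definition of $w$ and \eqref{small} give
\begin{equation}\label{dec}
u_V-u=\bar v-\cT_\xi^{-1}\big((\cT_\xi-I)u+\chi\big),\qquad\err{u_V-u}\le\err{\bar v}+CR_u\sup_{t\le T}\delta .
\end{equation}

\begin{thm}\label{prop}
Let Assumptions \ref{A1} and \ref{A2} hold with $\cK\le1$.

(i) For $p\ge2$ we have $ER_u^p\le C$ and $E(\err{\bar v}^p1_{\Omega'})\le C(\eps+\theta)^p$.

(ii) If $|M^k|_{(m+5)}\le K$, there are increasing events $\Omega_j$ with $P(\Omega_j)\to1$ and constants $C_j$, all independent of $V,Z,\eps,\theta$, such that
\[
P\big(\{\err{\bar v}>C_j(\theta+s\eps)\}\cap\Omega'\cap\Omega_j\big)\le6e^{-s^2},\qquad1\le s\le1/\eps .
\]
\end{thm}

\begin{proof}
Mollifying $u_0$ and $f$ does not increase $\cK$ and does not change $\bxi$, $\Omega'$ or the events of Lemma \ref{flow}. By continuous dependence and Fatou's lemma we may therefore assume that $u_0\in H^{m+2}$ and $f\in L_2(0,T;H^{m+2})$. We may also assume that $|X(0)|\le\theta$, after changing $V$ on an $\cF_0$-measurable set disjoint from $\Omega'$.

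Let $\tau$ be the minimum of $T$ and the first time $t$ at which $\delta(t)>\delta_0$, or $\int_0^t\delta^2ds>T\eps^2$, or $\rho(t)>\theta$. Then $\tau=T$ on $\Omega'$. Lemma \ref{eqw} gives \eqref{C1}. Since $S(0)=0$, we have $|w(0)-u_0|_m\le C|X(0)|$, so \eqref{C2} holds as well.

Commuting $N^r$ with derivatives, we get
\[
\lambda|v|^2_{l+1}\le C(|Nv|^2_l+|v|_l^2),\qquad l=m,\ m+1 .
\]
Since $N^r\bar v=\cT_\xi^{-1}\tilde N^r(w-u)$, it follows that $\err{\bar v}\le CY$ on $\Omega'$. Now apply Lemmas \ref{cmp}(i) and \ref{flow}. For the bound on $R_u$, use Lemma \ref{cmp}(i) with $w=u$ and $\tau=T$.
\end{proof}

\section{Proof of the main theorems}

Suppose we work on the event $\{\cK\le K_0\}$. Replace $u_0$ and $g$ by zero where $|u_0|_{m+1}+|g|_{m+4}>K_0$, and replace $f$ by zero after $\int_0^t|f|^2_{m+1}ds$ reaches $K_0^2$. This does not change the solutions on that event. Dividing the data by $2K_0$, we may thus assume that $\cK\le1$ in the proofs of Theorems \ref{main}, \ref{mom} and \ref{std}.

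\subsection{Proof of Theorems \ref{main} and \ref{mom} and of Corollary \ref{cor}}
If $\eps=\theta$, then $\{\cD\le\theta\}\subset\Omega'$. Hence Theorem \ref{mom} follows from \eqref{dec} and Theorem \ref{prop}(i).

For $V=W_n$ choose $Z^{klj}=X^l1_{j=k}$. From $d(W^kX^l)=W^kdX^l+X^ldW^k+1_{k=l}\,dt$ we obtain
\[
\int_0^tW^kdW^l-\int_0^tV^kdV^l=W^kX^l+S^{kl}-\tfrac t2\,1_{k=l}.
\]
Writing each integral on the left as an area plus a symmetric part gives
\begin{equation}\label{area}
S^{kl}=A^{kl}-A_n^{kl}+\tfrac12\big(X^kW^l-W^kX^l-X^kX^l+X^k(0)X^l(0)\big).
\end{equation}
Consequently,
\[
\sup\delta\le C\Delta_n(1+\sup|W|+\Delta_n),\qquad\rho(T)\le\|B_n\|(T)\sup\delta .
\]
Under the hypotheses of Theorem \ref{main}(i) this gives $\cD=O_P(\eps_n\beta_n)$. The assertion follows from Theorem \ref{mom} and Chebyshev's inequality.

For Theorem \ref{main}(ii), fix integers $i,j\ge1$. For large $n$ apply Theorem \ref{prop}(ii) with $\eps=i\eps_n$, $\theta=i\eps_n\beta_n$ and $s=\sqrt{2\ln n}$. The probabilities are summable in $n$. Almost every $\omega$ belongs to some $\Omega_j$ and, for some $i$, to $\Omega'$ for all large $n$. The Borel--Cantelli lemma and \eqref{dec} give the result.

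For Corollary \ref{cor}, fix a small $\eps>0$ and apply Theorem \ref{mom} with $\theta=n^{\beta-\gamma+\eps}$, $K_0=n^\eps$ and $p>1/\eps$. Almost surely $\cD\le\theta$ and $\cK_n\le K_0$ for all large $n$. By Chebyshev's inequality and the Borel--Cantelli lemma, $\err{u_n-\bar u_n}=O(n^{\beta-\gamma+3\eps})$. \qed

\subsection{Proof of Theorem \ref{std}}
Here a different choice of $Z$ is needed. Put $\varpi(t)=\sup_{t-2h\le s\le t}|W(t)-W(s)|$. On $[t_j,t_{j+1}]$ we have $\varpi\le\sqrt h\,\varpi_j$, where $\sqrt h\,\varpi_j$ is the oscillation of $W$ on $[t_{j-2},t_{j+1}]$. The $\varpi_j$ whose indices lie in one residue class modulo $3$ are independent, and $Ee^{c_0\varpi_j^2}\le C$ for some $c_0>0$.

\begin{lem}\label{ex}
In both examples there is a process $Z$ for which
\begin{equation}\label{om}
|X|+|Z|\le C\varpi,\qquad|S|\le C\varpi^2,\qquad|W_n'|\le C\varpi/h .
\end{equation}
With this $Z$, almost surely and in every $L_p(\Omega)$,
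\begin{gather*}
\sup\delta=O(\sqrt{h\ln n}),\qquad\sup|S|=O(h\ln n),\qquad\int_0^T\delta^2dt=O(h),\\
\rho(T)=O(\sqrt h),\qquad\|B_n\|(T)=O(1),\qquad\|W_n\|(T)=O(h^{-1/2}).
\end{gather*}
Moreover, $\Delta_n=O(\sqrt{h\ln n})$ almost surely.
\end{lem}

\begin{proof}
Let $a(s)=s$ for smoothing, and let $a(s)$ be the first $t_j>s$ for the polygonal approximation. Put $\Psi(r,s)=\min\{1,(1-(r-a(s))/h)^+\}$, and for $r\ge t$ let
\[
X(r,t)=\int_0^t\Psi(r,s)\,dW(s),\qquad\dot X(r,t)=\int_0^t\partial_r\Psi(r,s)\,dW(s).
\]
Then $X(t)=X(t,t)$ and $W_n'(t)=-\dot X(t,t)$. As functions of $s$, $\Psi$ is increasing with values in $[0,1]$, and $-h\partial_r\Psi$ is the indicator of an interval. Both vanish for $s<r-2h$. Hence $|X(r,t)|+h|\dot X(r,t)|\le C\varpi(t)$, and $X(r,t)=\dot X(r,t)=0$ for $r>t+2h$.

Since $\int_t^\infty\Psi(r,t)\partial_r\Psi(r,t)\,dr=-1/2$, It\^o's formula and the stochastic Fubini theorem give
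\[
\int_t^\infty X^k(r,t)\dot X^l(r,t)\,dr=\Sigma^{kl}(t)-\int_0^tZ^{klj}\,dW^j,
\]
where
\[
Z^{klj}(t)=-\int_t^\infty\big\{1_{j=k}\Psi(r,t)\dot X^l(r,t)+1_{j=l}\partial_r\Psi(r,t)X^k(r,t)\big\}\,dr .
\]
This proves \eqref{om}, and it follows that $d\|B_n\|\le Ch^{-1}\varpi^2dt$.

Almost surely and in $L_p$ we have $\max_j\varpi_j=O(\sqrt{\ln n})$ and $h\sum_j\varpi_j^q=O(1)$ for each $q$. For the almost sure form of the latter, note that the fourth central moment of the sum is $O(n^{-2})$. The listed bounds follow. Finally, the present $S$ differs from the one in \eqref{area} by a martingale with bracket $O(h)$. By \eqref{exp} and the Borel--Cantelli lemma this martingale is $O(\sqrt{h\ln n})$, which gives the bound on $\Delta_n$.
\end{proof}

\emph{Part (iii).} Argue as for Theorem \ref{main}(ii), now with $\eps=\theta=i\sqrt h$.

\emph{Part (ii).} Put $\theta_n=\sqrt{\ln n/n}$. By Lemma \ref{ex}, $P(\cD>2^{i}\theta_n)\le C2^{-i(2p+2)}$. Split $\{\cD\le\delta_0\}$ according to the dyadic size of $\cD/\theta_n$. The Cauchy--Schwarz inequality and Theorem \ref{mom} with exponent $2p$ give
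\[
E\big(\err{u_n-u}^p1_{\{\cD\le\delta_0\}}\big)\le C\theta_n^p\sum_{i\ge0}2^{ip}2^{-i(p+1)}\le C\theta_n^p .
\]
With $a_*=\sqrt h\max_j\varpi_j$ we have $\cD\le C(a_*+a_*^2)(1+h\sum_j\varpi_j^2)$. By the exponential Chebyshev inequality, $P(\cD>\delta_0)\le Ce^{-c_1n}$ for some $c_1>0$.

On the other hand, \eqref{ap} applies to \eqref{un} with $\rho=\|W_n\|$ and no martingale. It gives
\[
\sup_t|u_n|_{m+1}\le C\exp(C\|W_n\|(T))\le C\exp\Big(C\sqrt h\sum_j\varpi_j\Big).
\]
By H\"older's inequality and independence, the moment of order $2p$ of the right-hand side is at most $C(1+C\sqrt h)^{Cn}\le Ce^{C\sqrt n}$. Thus $\{\cD>\delta_0\}$ contributes at most $Ce^{C\sqrt n-c_1n/2}$, and (ii) follows.

\emph{Part (i).} Put $a_n=\sqrt{2ch\ln n}$. Theorem \ref{prop}(i) and Lemma \ref{ex} give $\sup_t|\bar v|_m=O_P(\sqrt h)$ on events whose probability tends to one. In \eqref{dec} we have
\[
(\cT_\xi-I)u=\xi^\mu\int_0^1\cT_{s\xi}\partial_\mu u\,ds .
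\]
The ranges of $\partial_\mu u$ and $M^ku+g^k$ are compact in $H^m$. By \eqref{small} and density, $\cT_\xi^{\pm1}\to I$ uniformly on compact subsets of $H^m$ as $|\xi|_{(m+3)}\to0$. Using \eqref{xi} and $\sup|S|=O(h\ln n)$, we get
\begin{equation}\label{lead}
a_n^{-1}\sup_{t\le T}\big|u_n-u+X^k(M^ku+g^k)\big|_m\to0\quad\text{in probability}.
\end{equation}

The coordinates of $X(t)$ are independent centred Gaussian variables of variance at most $ch$. Fix $\eps\in(0,1)$. By the union bound, with probability tending to one, $|X|\le(1+\eps)a_n$ at all points of a grid of mesh $\eps h$. Between these points $X$ varies by at most $C\sqrt\eps\,a_n$ for large $n$, by L\'evy's modulus of continuity and \eqref{om}. Hence $(\sup|X|/a_n-1)^+\to0$ in probability.

The vectors $X(t_j)$, $j\ge1$, are independent with law $N(0,chI)$. So for every unit vector $e$ and every interval $I_0\subset[0,T]$ of positive length, $\max_{t_j\in I_0}e\cdot X(t_j)/a_n\to1$ in probability. At the maximising point $X(t_j)/a_n\to e$ in probability, by the preceding paragraph. The function $(t,e)\mapsto|e^k(M^ku(t)+g^k)|_m$ is continuous, and homogeneous in $e$. Using finite nets of directions and intervals, we obtain (i) from \eqref{lead}. \qed

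\subsection{Proof of Theorem \ref{sharp}}
In (iv) we have $u_n=u_0(\cdot+W_n)$, $u=u_0(\cdot+W)$ and $\Delta_n=\sup|W-W_n|>0$. By Plancherel's theorem and Fatou's lemma, $|u_0(\cdot+a)-u_0|_m/|a|\to\infty$ as $a\to0$. This proves (iv).

In (i)--(iii), if $V(0)=0$, then
\[
u_V(t,x-V^1(t))=u_0(x)\exp\operatorname{Re}\big(e^{\ii x}I_V(t)\big),\qquad I_V(t)=\int_0^te^{-\ii V^1}dV^2 .
\]
The same formula holds for $u$, with $W$ in place of $V$. Compare the two right-hand sides on $[0,2\pi]$ and use $|u(t,\cdot+a)-u(t)|_0\le|a||u(t)|_1$. This gives finite positive random variables $c',C'$, independent of $V$ and $t$, with
\begin{equation}\label{low}
|u_V(t)-u(t)|_0\ge c'\min\{1,|I_V(t)-I_W(t)|\}-C'|X(t)| .
\end{equation}

Put $\eps=n^{-\gamma}$ and $h=n^{-n_0}$, where $n_0\ge3\gamma+2$ is an integer and $n\ge2$. Let $U$ be the polygonal approximation with step $h$. We indicate by subscripts the path to which $A$ and $B$ belong. By Lemma \ref{ex}, Theorem \ref{std}(iii) and \eqref{low},
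\begin{gather*}
\sup\big(|W-U|+|A-A_U|+|I_W-I_U|\big)=O(h^{1/3})=o(\eps),\\
\|B_U\|(1)=O(1),\qquad\|U\|(1)=O(h^{-1/2}).
\end{gather*}

We insert loops into $U$ at times $s_j$ for which the windows $[s_j,s_j+2h^2]\subset[0,1]$ are disjoint. Let $\phi(t)=t$ outside the windows. Let $\phi=s_j$ on the first half of the $j$-th window, and let $\phi$ increase with slope $2$ on the second half. Let $\Gamma$ vanish outside the first halves, and on each of them run through a closed polygonal curve with $|\Gamma|\le2\eps$. Denote by $\ell$ the total length of $\Gamma$, and put
\[
W_n=V=U\circ\phi+\Gamma .
\]
This process is adapted if $\Gamma$ is non-random. We have
\[
A_n=A_U\circ\phi+A_\Gamma+\tfrac12(U\circ\phi)\wedge\Gamma,\qquad(U\wedge\Gamma)^{kl}:=U^k\Gamma^l-U^l\Gamma^k .
\]
The paths of $W$ and $A$ are H\"older continuous with exponent $1/3$, and $|t-\phi(t)|\le h^2$. Also, $\Gamma=0$ while $U\circ\phi$ moves. Hence
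\begin{equation}\label{lp}
\begin{gathered}
\Delta_n=O(\eps+\sup|A_\Gamma|),\\
\|B_n\|(1)=O\big(\|B_U\|(1)+h^{2/3}\|U\|(1)+\eps\ell\big)=O(1+\eps\ell).
\end{gathered}
\end{equation}
If $t$ is not interior to a window, then $V(t)=U(t)$ and
\begin{equation}\label{I}
I_V(t)=I_U(t)+\sum_{s_j<t}e^{-\ii U^1(s_j)}\oint_je^{-\ii\Gamma^1}d\Gamma^2 ,
\end{equation}
where $\oint_j$ is the integral over the $j$-th curve.

(i) Let $J=\lceil n^\beta\eps^{-2}\rceil$ and $s_j=j/J$ for $0\le j<J$. Each curve runs counterclockwise around $[0,\eps]^2$ and then clockwise around $[-\eps,0]\times[0,\eps]$. Its signed area is zero, so $A_\Gamma=O(\eps^2)$. Also $\eps\ell=8\eps^2J=O(n^\beta)$. Thus \eqref{lp} gives the required bounds on $\Delta_n$ and $B_n$.

Each integral in \eqref{I} equals $2\eps(\cos\eps-1)\sim-\eps^3$. Therefore, uniformly in $j$,
\[
I_V(s_j)-I_W(s_j)=-n^{\beta-\gamma}\Big(\int_0^{s_j}e^{-\ii W^1}ds+o(1)\Big).
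\]
The function $t\mapsto\int_0^te^{-\ii W^1}ds$ is not identically zero, so \eqref{low} proves (i).

(ii) Given an integer $k\ge1$ and digits $a_0,\dots,a_{k-1}\in\{0,1\}$, put $a_{-1}=a_k=0$ and $s_j=j/(k+1)$ for $0\le j\le k$. The $j$-th curve runs $(a_j-a_{j-1})\lceil1/\eps\rceil$ times around $[0,\eps]^2$, where a negative number means clockwise. The partial sums of $a_j-a_{j-1}$ are $0$ or $1$, so $A_\Gamma=O(\eps)$. Also $\eps\ell=O(\eps k)$. If $k\le\lceil1/\eps\rceil$, then \eqref{lp} gives $\Delta_n=O(\eps)$ and $\|B_n\|(1)=O(1)$, whatever the digits are.

Summation by parts in \eqref{I} yields, uniformly in the digits,
\[
I_V(1)-I_W(1)=c_n\sum_{j<k}a_jz_j+o(\eps),\qquad z_j=e^{-\ii W^1(s_j)}-e^{-\ii W^1(s_{j+1})},
\]
where $c_n=\lceil1/\eps\rceil\eps(e^{-\ii\eps}-1)$, so that $|c_n|\sim\eps$. For each $k$ the $|z_j|$ are independent and identically distributed. A fourth moment bound and the Borel--Cantelli lemma give $k^{-1/2}\sum_j|z_j|\to\sqrt{2/\pi}$ almost surely. Selecting the $z_j$ which lie in one of the four coordinate half-planes, we find digits with
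\begin{equation}\label{dig}
\Big|\sum_{j<k}a_jz_j\Big|\ge\frac14\sum_{j<k}|z_j| .
\end{equation}
For $2^k\le n<2^{k+1}$ take the digits determined by $n=2^k+\sum_{j<k}a_j2^j$. They are non-random, and $k\le 1/\eps$ for large $n$. Every choice of digits occurs for some $n$ in this range. Hence \eqref{dig} holds for at least one such $n$, and \eqref{low} proves (ii).

(iii) Take $k=\lceil1/\eps\rceil$ in the last construction, and choose the digits, depending on $W$, so that \eqref{dig} holds. Then $|I_V(1)-I_W(1)|$ is at least of order $\eps\sqrt k\sim n^{-\gamma/2}$, and \eqref{low} proves (iii). \qed

\subsection{Proof of Theorem \ref{time}}
Only Lemma \ref{eqw} has to be modified. Put
\[
\bc^{kl}=b^{k\mu}\nabla_\mu\bb^l+\bb^{k(l)},\qquad\bet=-S^{kl}\bc^{kl},\qquad\bxi=\bet+X^k(\bb_V^k)_\eta .
\]
By It\^o's product rule, $d\bc^{kl}=\bc^{kl(0)}dt+\bc^{kl(j)}dW^j$, with coefficients bounded in $|\cdot|_{(m+3)}$. Hence $d\bet=-\bc^{kl}d\Sigma^{kl}+\bz^0dt+\bz^jdW^j$, where
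\[
\bz^j=Z^{klj}\bc^{kl}-S^{kl}\bc^{kl(j)},\qquad\bz^0=Z^{klj}\bc^{kl(j)}-S^{kl}\bc^{kl(0)} .
\]
Both are at most $C\delta$ in $|\cdot|_{(m+3)}$.

The pairs $\bb^k_V$ have finite variation, and
\[
X^k(d\bb_V^k)_\eta=X^k(\bb_V^{k(0)})_\eta\,dt+(\bb_V^{k(l)})_\eta\,dB^{kl}.
\]
Therefore \eqref{Y} holds with $\bb_V$ in place of $\bb$ in it and in the formulas for $\be,\ba,\by,\bq$, after two additions. We add $(\bb_V^{k(l)})_\eta$ to $\be^{kl}$, and we add
\[
\bz^0+X^k(\nabla_\mu\bb^k_V)_\eta z^{0\mu}+X^k(\bb_V^{k(0)})_\eta
\]
to $\ba$. The bounds \eqref{bds} remain true with the new $\bc$ and $\delta$, and with $|X|+|S|+\vartheta_V$ in the second of them.

The formulas for the coefficients of \eqref{e2} are unchanged. The term $\frac12\bb^{k(k)}$ in $\frac12\bc^{kk}$ now gives \eqref{C1} with
\[
P=N^0+\tfrac12M^{k(k)},\qquad\varphi=f+\tfrac12(M^kg^k+g^{k(k)}),
\]
and these are the coefficients of the It\^o form of \eqref{u}. Lemma \ref{cmp} allows time dependent operators. Hence \eqref{dec} and Theorem \ref{prop}(i) hold, and the assertions follow as in the first subsection of this section. \qed

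\begin{thebibliography}{99}
\bibitem{BF} Z. Brze\'zniak and F. Flandoli, Almost sure approximation of Wong--Zakai type for stochastic partial differential equations, \emph{Stochastic Process. Appl.} 55 (1995), 329--358.
\bibitem{CF} M. Caruana and P. Friz, Partial differential equations driven by rough paths, \emph{J. Differential Equations} 247 (2009), 140--173.
\bibitem{FO} P. Friz and H. Oberhauser, Rough path limits of the Wong--Zakai type with a modified drift term, \emph{J. Funct. Anal.} 256 (2009), 3236--3256.
\bibitem{FR} P. Friz and S. Riedel, Convergence rates for the full Gaussian rough paths, arXiv:1108.1099.
\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge Univ. Press, 2010.
\bibitem{G} I. Gy\"ongy, On the approximation of stochastic partial differential equations I, II, \emph{Stochastics} 25 (1988), 59--85; 26 (1989), 129--164.
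\bibitem{GK} I. Gy\"ongy and N. V. Krylov, On stochastic equations with respect to semimartingales II. It\^o formula in Banach spaces, \emph{Stochastics} 6 (1982), 153--173.
\bibitem{GSh} I. Gy\"ongy and A. Shmatkov, Rate of convergence of Wong--Zakai approximations for stochastic partial differential equations, \emph{Appl. Math. Optim.} 54 (2006), 315--341.
\bibitem{GS} I. Gy\"ongy and P. R. Stinga, Rate of convergence of Wong--Zakai approximations for stochastic partial differential equations, arXiv:1209.2989.
\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Characteristics of degenerating second-order parabolic It\^o equations, \emph{J. Soviet Math.} 32 (1986), 336--348.
\bibitem{K} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge Univ. Press, 1990.
\bibitem{M} V. Mackevi\v cius, $S^p$-stability of solutions of symmetric stochastic differential equations, \emph{Lithuanian Math. J.} 25 (1985).
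\bibitem{MG} T. M\"uller-Gronbach, The optimal uniform approximation of systems of stochastic differential equations, \emph{Ann. Appl. Probab.} 12 (2002), 664--690.
\bibitem{NT} T. Nakayama and S. Tappe, Wong--Zakai approximations with convergence rate for stochastic partial differential equations, arXiv:1907.06202.
\bibitem{RX} S. Riedel and W. Xu, A simple proof of distance bounds for Gaussian rough paths, arXiv:1206.5866.
\bibitem{S} H. J. Sussmann, Limits of the Wong--Zakai type with a modified drift term, in \emph{Stochastic Analysis}, Academic Press, 1991, 475--493.
\bibitem{Y} T. Yastrzhembskiy, Wong--Zakai approximation and support theorem for semilinear SPDEs with finite dimensional noise in the whole space, arXiv:1808.07584.
\end{thebibliography}
\end{document}
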